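\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\sm}{\smallsetminus}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ff}{{\mathbf f}}
\newcommand{\bg}{{\mathbf g}}
\newcommand{\kc}{\kappa_m^{\operatorname{cond}}}
\newcommand{\szego}{Szeg\H{o} }

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}[maintheo]{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Conditional expectations of random zeros]
{Conditional expectations of random zeros:\\ a short proof of the scaling asymptotics}
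\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Shiffman--Zelditch--Zhong scaling asymptotics for
the expected zeros of a Gaussian system of holomorphic sections conditioned to
vanish at a point. We divide out the prescribed zero before making any
estimate on the zero current. This leaves a Gaussian function of positive
variance, so no singular integral has to be estimated and all codimensions are
treated at once. The only asymptotic input is the leading term of the \szego
kernel on the diagonal. The remainder is $O(N^{-1/2})$ in total variation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the common zeros of $k\le m$ independent Gaussian random
sections $s_1,\dots,s_k\in H^0(M,L^N)$ that are required to vanish at a given
point $p$. Here $(L,h)$ is a positive Hermitian holomorphic line bundle over a
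compact complex manifold $M$ of dimension $m$. Writing $Z_{s_1,\dots,s_k}$ for
the current of integration over the common zeros, we consider the current
$K^N_k(z|p)$ defined by
\begin{equation}\label{CONDE}
\big(K^N_k(z|p),\phi\big)=\E\Big[(Z_{s_1,\dots,s_k},\phi)\,\Big|\,
s_1(p)=\cdots=s_k(p)=0\Big],\qquad \phi\in\dcal^{m-k,m-k}(M).
\end{equation}
The Gaussian measure is recalled in \S\ref{background} and the conditioning in
\S\ref{conditioning}.

The main result of Shiffman, Zelditch and Zhong \cite{SZZ} is that
$K^N_k(z|p)$, magnified by $\sqrt N$ about $p$, has a universal limit. The
limit is expressed in terms of the form
$$\eta=\frac i{2\pi}\ddbar\Big[\log(1-e^{-|u|^2})+|u|^2\Big]
=\frac i{2\pi}\ddbar\log\big(e^{|u|^2}-1\big),\qquad u\in\C^m\sm\{0\}.$$
We prove their result in the following form.

\begin{maintheo}\label{scaled}
Let $(L,h)\to M$ be as above, with K\"ahler form $\om_h=\frac i2\Theta_h$, and
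let $1\le k\le m$. Let $z$ be holomorphic coordinates centered at $p$ with
$\om_h=\frac i2\sum dz_j\wedge d\bar z_j$ at $p$, and put $\tau_N=\sqrt N\,z$.
For each $R>0$ there are constants $C,N_0$ such that
$$\left|\big(K^N_k(z|p),\tau_N^*\phi\big)-\de_{km}\,\phi(0)
-\int_{\C^m\sm\{0\}}\eta^k\wedge\phi\,\right|\ \le\ C\,N^{-1/2}\,\|\phi\|_\infty$$
for all $N\ge N_0$ and all $\phi\in\dcal^{m-k,m-k}(\C^m)$ supported in
$\{|u|\le R\}$. The integral converges absolutely, and the term
$\de_{km}\,\phi(0)$ is present only when $k=m$.
\end{maintheo}

This contains Theorem~2 ($k=m$) and Theorem~5.1 ($k<m$) of \cite{SZZ}. There the
remainder is $O(N^{-1/2+\varepsilon})$, and for $k=m$ the argument uses two
derivatives of $\phi$. The unscaled formula of \cite[Theorem~1]{SZZ} is a
separate result, which we neither use nor reprove.

The idea of the proof is that if $f(0)=0$, then
$$g(t,w)=f(t,tw)/t,\qquad (t,w)\in\C\times\C^{m-1},$$
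is holomorphic and has the same zeros as $f$ where $t\ne0$. When $f$ is the
scaled conditioned section, $g$ is a Gaussian function whose variance is bounded
away from zero. Its expected zero current is thus a smooth form that depends
smoothly on the covariance, and the theorem follows from the convergence of
covariances. We get that convergence from the diagonal by the three circles
theorem.

Both steps have antecedents. The map $(t,w)\mapsto(t,tw)$ is a chart of the
blowup at $p$, which already appears in \cite[Lemma~5.2]{SZZ}, although the
estimates are not made there (see \S\ref{comparison}). Dividing out forced
zeros is a known way to remove singularities from Kac--Rice densities; see
Nazarov--Sodin \cite{NS}, Gass--Stecconi \cite{GS} and Ancona--Letendre
\cite{AL}. The scaling limit of the \szego kernel is proved in \cite{BSZ,SZ2}.
Berman \cite{Be} obtains it from the diagonal by normal families, and
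Lu--Shiffman \cite{LS} compute its correction terms by polarizing the diagonal
expansion. Our Lemma~\ref{polar} is a quantitative form of this polarization.
Later work on conditioned zeros includes that of Feng \cite{F} on critical
points, of Sun \cite{Su} on a single section vanishing along a submanifold, and
of Guo \cite{G} on central limit theorems.

\subsection{The density near the conditioning point}

For $k=m$, the density of the limit is the function
$$\kc(r)=\frac{1-(1+r^2)e^{-r^2}}{(1-e^{-r^2})^{m+1}}$$
of \cite[Corollary~3]{SZZ}, which is asymptotic to $\frac12r^{2-2m}$ as
$r\to0$. Our proof shows that it approximates the density at level $N$ with a
small relative error, however close one comes to $p$.

\begin{maincor}\label{density}
For each $R>0$ and all large $N$, we have
$$\tau_{N*}K^N_m(z|p)=\de_0+\kc(|u|)\,\big[1+O(N^{-1/2})\big]
\left(\frac i{2\pi}\ddbar|u|^2\right)^m$$
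on $\{|u|<R\}$, where the remainder is uniform for $0<|u|<R$.
\end{maincor}

\section{Background}\label{background}

\subsection{Complex geometry}

If $e_L$ is a local holomorphic frame and $\|e_L\|_h^2=e^{-\rho}$, then
$\Theta_h=\ddbar\rho$. Let $\{S^N_j\}$ be an orthonormal basis of $H^0(M,L^N)$
for the inner product $\int_Mh^N(s,s')\,\om_h^m/m!$. The one asymptotic result
that we quote is the leading term of the Tian--Catlin--Zelditch expansion
\cite{T,C,Z} of the \szego kernel on the diagonal:
\begin{equation}\label{TCZ}
\sum_j\|S^N_j(z)\|^2_{h^N}=\frac{N^m}{\pi^m}\,\big[1+O(N^{-1})\big]
\qquad\mbox{uniformly for } z\in M.
\end{equation}

\subsection{Probability}

The Gaussian random section is $s=\sum a_jS^N_j$, where the $a_j$ are
independent standard complex Gaussian variables. Likewise, a {\it Gaussian
function\/} on a complex manifold $X$ is a finite sum $g=\sum a_jF_j$ with $F_j$
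holomorphic. Its covariance $G(x,x')=\E\,g(x)\overline{g(x')}$ is holomorphic in
$x$ and antiholomorphic in $x'$.

The following formula is classical; see \cite[Theorem~8.1]{EK} and \cite{SZ}.
Since we need it on noncompact $X$, we recall the proof, following
\cite[Propositions~2.1--2.2]{SZa}.

\begin{lem}\label{EZ}
Let $g$ be a Gaussian function on an $m$-dimensional complex manifold $X$, with
$G(x,x)>0$ for all $x$. Let $\bg=(g_1,\dots,g_k)$ consist of $k\le m$
independent copies of $g$. Then $0$ is almost surely a regular value of $\bg$,
and for $\psi\in\dcal^{m-k,m-k}(X)$,
$$\E(Z_\bg,\psi)=\int_X\al^k\wedge\psi,\qquad
\al=\frac i{2\pi}\ddbar\log G(x,x).$$
\end{lem}

\begin{proof}
For each $x$, the linear map from the coefficients to $\bg(x)\in\C^k$ is onto.
The first claim therefore follows from the parametric form of Sard's theorem.

Let $k=1$. We have $\log|g(x)|^2=\log G(x,x)+\log|\xi(x)|^2$, where $\xi(x)$ is
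a standard complex Gaussian for each $x$. The last term is integrable, with a
law independent of $x$, and $\int\ddbar\psi=0$. Averaging the Poincar\'e--Lelong
formula $(Z_g,\psi)=\frac i{2\pi}\int\log|g|^2\,\ddbar\psi$ gives the result.

Let $k>1$. We may assume that $\psi$ is nonnegative on all complex submanifolds
of dimension $m-k$, since such test forms span $\dcal^{m-k,m-k}(X)$. Tonelli's
theorem then allows us to fix $g_1$ first. By induction, applied on the manifold
$\{g_1=0\}$, the average over $g_2,\dots,g_k$ is
$(Z_{g_1},\al^{k-1}\wedge\psi)$. Now apply the case $k=1$.
\end{proof}

\section{Conditioning on the value at a point}\label{conditioning}

From now on, $O(\cdot)$ estimates are uniform on any fixed bounded set, for $N$
large enough depending on the set.

\subsection{The conditional covariance}

Multiplying $e_L$ by the exponential of a holomorphic polynomial of degree at
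most two, we may assume that
\begin{equation}\label{rho}
\rho(z)=|z|^2+c(z,\bar z)+O(|z|^4),
\end{equation}
where $c$ is a homogeneous cubic polynomial. Near $p$, write the random section
as
$$s=(N/\pi)^{m/2}\,b(u)\,e_L^{\otimes N},\qquad u=\sqrt N\,z.$$
Then $b$ is a Gaussian function, defined on any given ball in $\C^m$ once $N$ is
large. Let $B_N(u,v)$ be its covariance; $B_N(0,0)>0$ by \eqref{TCZ}. The
Gaussian function
\begin{equation}\label{f}
f(u)=b(u)-\frac{B_N(u,0)}{B_N(0,0)}\,b(0)
\end{equation}
vanishes at $0$. It is uncorrelated with $b(0)$ and hence independent of it. So
the conditional law of $b$ given $b(0)=a$ is that of
$f+aB_N(\cdot,0)/B_N(0,0)$. Taking $a=0$, we see that \eqref{CONDE} reads
\begin{equation}\label{local}
\big(K^N_k(z|p),\tau_N^*\phi\big)=\E(Z_\ff,\phi),
\end{equation}
where $\ff=(f_1,\dots,f_k)$ consists of independent copies of $f$. The
covariance of $f$ is
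\begin{equation}\label{Q}
Q_N(u,v)=B_N(u,v)-\frac{B_N(u,0)\,B_N(0,v)}{B_N(0,0)}\,.
\end{equation}

\subsection{Its scaling limit}

\begin{lem}\label{polar}
Let $H(u,v)$ be holomorphic in $(u,\bar v)$ near the set
$\{|u|,|v|\le7R\}\subset\C^m\times\C^m$. Suppose that $|H|\le A$ on this set and
that $|H(u,u)|\le\de$ for $|u|\le 7R$. Then $|H(u,v)|\le\sqrt{A\de}$ for
$|u|,|v|\le R$.
\end{lem}

\begin{proof}
Put $x=(4v-u)/3$ and $y=2(u-v)/3$, so that $x+2y=u$, $\ x+y/2=v$ and
$|x|+4|y|\le7R$. The function
$$F(\la)=H\big(x+\la y,\ x+y/\bar\la\big),\qquad 1\le|\la|\le4,$$
is holomorphic and bounded by $A$. When $|\la|=1$ the two arguments of $H$
coincide, so $|F(\la)|\le\de$. Hadamard's three circles theorem, with radii
$1,2,4$, gives $|H(u,v)|=|F(2)|\le\sqrt{A\de}$.
\end{proof}

\begin{prop}\label{kernel}
$Q_N(u,v)=e^{u\cdot\bar v}-1+O(N^{-1/2})$.
\end{prop}

\begin{proof}
Let
$$H_N(u,v)=B_N(u,v)-\exp\big(u\cdot\bar v+N^{-1/2}c(u,\bar v)\big).$$
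By \eqref{TCZ}, $B_N(u,u)=e^{N\rho(u/\sqrt N)}[1+O(N^{-1})]$, so
$H_N(u,u)=O(N^{-1})$ by \eqref{rho}. Also $H_N(u,v)=O(1)$, because
$|B_N(u,v)|^2\le B_N(u,u)B_N(v,v)$. Lemma~\ref{polar} yields
$H_N(u,v)=O(N^{-1/2})$, and so $B_N(u,v)=e^{u\cdot\bar v}+O(N^{-1/2})$.
Substitute this into \eqref{Q}.
\end{proof}

\section{Proof of Theorem \ref{scaled}: Dividing out the zero}\label{proof}

\subsection{The quotient}

For $x=(t,w)\in\C\times\C^{m-1}$, let $\sigma(x)=(t,tw)$. (If $m=1$, there is
no $w$.) This map is biholomorphic from $\{t\ne0\}$ onto $\{u_1\ne0\}$. Since
$f(0)=0$, the quotient $g=(f\circ\sigma)/t$ is a Gaussian function, holomorphic
across $t=0$. We compare its covariance $G_N$ with the expected limit
$G_\infty$:
$$G_N(x,x')=\frac{Q_N(\sigma(x),\sigma(x'))}{t\,\bar t'},\qquad
G_\infty(x,x')=\frac{e^{t\bar t'(1+w\cdot\bar w')}-1}{t\,\bar t'}\,.$$
Both are holomorphic in $(x,\bar x')$. Given $r>0$, Proposition~\ref{kernel}
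shows that $G_N-G_\infty=O(N^{-1/2})$ for $|t|=|t'|=r$ and $|w|,|w'|\le r$. By
the maximum principle, the same bound holds for $|t|,|t'|\le r$. As $r$ is
arbitrary, Cauchy's estimates extend it to derivatives.

Now $G_\infty(x,x)\ge1$. Hence on any bounded set we have
$G_N(x,x)\ge\frac12$ for large $N$, and
\begin{equation}\label{alpha}
\al_N:=\frac i{2\pi}\ddbar\log G_N(x,x)=\al_\infty+O(N^{-1/2}),\qquad
\al_\infty:=\frac i{2\pi}\ddbar\log G_\infty(x,x).
\end{equation}
These forms are smooth, also at $t=0$. Where $t\ne0$ we have
$\ddbar\log|t|^2=0$, and therefore $\al_\infty=\sigma^*\eta$.

\subsection{The zero at the origin}

By Proposition~\ref{kernel} and Cauchy's estimates, the Gaussian vector $df(0)$
has covariance matrix $I+O(N^{-1/2})$. Thus, for large $N$, the differential
$d\ff(0)$ almost surely has rank $k$. This has two consequences.

\begin{enumerate}
\item[(i)] The origin is a regular point of $\{\ff=0\}$. It contributes
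$\phi(0)$ to $(Z_\ff,\phi)$ if $k=m$, and nothing if $k<m$.
\item[(ii)] The system $\bg=(\ff\circ\sigma)/t$ satisfies
$\bg(0,w)=d\ff(0)\cdot(1,w)$. So the part of $\{\bg=0\}$ in $\{t=0\}$ is empty
or has dimension $m-k-1$, and contributes nothing to $Z_\bg$.
\end{enumerate}
Where $t\neq0$, the map $\sigma$ identifies the zeros of $\bg$ with those of
$\ff$ in $\{u_1\ne0\}$.

\subsection{Completion of the proof}

Let $\sigma_j$ be $\sigma$ followed by the exchange of $u_1$ and $u_j$, for
$1\le j\le m$. Everything above applies to $\sigma_j$, giving systems $\bg^j$
and forms $\al_{N,j}$ with the same limit $\al_\infty$. Take a smooth partition
of unity $\{\chi_j\}$ on $\CP^{m-1}$ subordinate to the cover $\{u_j\ne0\}$, and
regard the $\chi_j$ as functions on $\C^m\sm\{0\}$. Then $\chi_j\circ\sigma_j$
is a compactly supported smooth function of $w$ alone. Consequently
$$\psi_j=(\chi_j\circ\sigma_j)\,\sigma_j^*\phi$$
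is a test form on $\C^m$. It is supported in a ball $X$ that depends only on $R$
and the partition, and $\|\psi_j\|_\infty\le C\|\phi\|_\infty$.

By Lemma~\ref{EZ}, $0$ is almost surely a regular value of each $\bg^j$ on $X$.
By (i) and (ii), we then have
$$(Z_\ff,\phi)=\de_{km}\,\phi(0)+\sum_{j=1}^m(Z_{\bg^j},\psi_j)
\qquad\mbox{almost surely.}$$
Taking expectations, and using Lemma~\ref{EZ} and \eqref{alpha}, we obtain
\begin{align}
\E(Z_\ff,\phi)&=\de_{km}\,\phi(0)+\sum_j\int_X\al_{N,j}^k\wedge\psi_j
\label{exact}\\
&=\de_{km}\,\phi(0)+\sum_j\int_X\al_\infty^k\wedge\psi_j
+O\big(N^{-1/2}\|\phi\|_\infty\big).\notag
\end{align}
Finally, the change of variables $u=\sigma_j(x)$ turns the integral of the
bounded form $\al_\infty^k\wedge\psi_j$ into the absolutely convergent integral
$\int_{\C^m\sm\{0\}}\chi_j\,\eta^k\wedge\phi$. Summing over $j$ and recalling
\eqref{local} completes the proof of Theorem~\ref{scaled}.\qed

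\begin{rem}
In \cite{SZZ}, conditioning on $s_1(p)=\cdots=s_k(p)=0$ is defined by requiring
continuity in the prescribed values $a\in\C^k$. This agrees with \eqref{local}.
Indeed, we have just seen that the zeros of $\ff$ in the support of $\phi$ are
almost surely regular. By the implicit function theorem, the integral of $\phi$
over the zeros of $\ff+aB_N(\cdot,0)/B_N(0,0)$ is then continuous at $a=0$. For
almost every $a$, this integral is almost surely bounded by a constant
independent of $a$, since the volume of a transverse intersection of $k$
divisors of $L^N$ is fixed by cohomology. Dominated convergence, as $a\to0$
through such values, gives the claim.
\end{rem}

\subsection{Proof of Corollary \ref{density}}

Let $\eta_N=\frac i{2\pi}\ddbar\log Q_N(u,u)$, so that
$\al_{N,j}=\sigma_j^*\eta_N$ where $t\ne0$. By \eqref{exact},
$\tau_{N*}K^N_m(z|p)=\de_0+\eta_N^m$. Let $\kappa^N$ be the density of
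$\eta_N^m$ with respect to $(\frac i{2\pi}\ddbar|u|^2)^m$.

The density of $\eta^m$ is the determinant of the complex Hessian of $Y(|u|^2)$,
where $Y(y)=\log(e^y-1)$. This equals $(Y')^{m-1}(Y'+|u|^2Y'')=\kc(|u|)$. Given
$0<|u|<R$, write $u=\sigma_j(t,w)$, where $u_j$ is a coordinate of largest
modulus. Then $(t,w)$ stays in a bounded set and $|t|\ge|u|/\sqrt m$. The
Jacobian of $\sigma_j$ is $\pm t^{m-1}$, so \eqref{alpha} gives
$$\kappa^N(u)-\kc(|u|)=O\big(N^{-1/2}|u|^{2-2m}\big).$$
Since $r^{2m-2}\kc(r)$ has a positive lower bound on $(0,R]$, the corollary
follows.\qed

\section{Comparison with the original proof}\label{comparison}

The proof in \cite{SZZ} starts from the near-diagonal estimates of \cite{SZa}
for the normalized \szego kernel and its derivatives, including the order to
which the remainders vanish on the diagonal. From these it deduces that the
coefficients of $\eta_N-\eta$ are $O(|u|^{-2}N^{-1/2+\varepsilon})$. The
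resulting bound for $\eta_N^m-\eta^m$ has size $|u|^{-2m}$ and is not
integrable. The case $k=m$ therefore needs a separate argument, which integrates
by parts and evaluates the boundary terms on small spheres. The blowup is used,
together with Kodaira vanishing, to establish the formula for the expected
current away from $p$.

Here the estimate itself is made on the blowup, where the forms are bounded. A
uniform bound on the covariance then suffices, because the maximum principle
lets us divide by $t\bar t'$ without loss. The lower bound $G_\infty(x,x)\ge1$
takes the place of Kodaira vanishing, and the singularity $|u|^{2-2m}$ of the
density is accounted for by the Jacobian of $\sigma$.

We note also that \S\ref{proof} passes any rate of convergence in
Proposition~\ref{kernel} on to Theorem~\ref{scaled}. For example, in
K-coordinates with a K-frame of order four, one has
$B_N(u,v)=e^{u\cdot\bar v}+O(N^{-1})$ by \cite[Theorem~1.3]{LS}. In such
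coordinates the remainders in Theorem~\ref{scaled} and Corollary~\ref{density}
are $O(N^{-1})$.

\end{document}
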